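# A short construction of bubble towers for equivariant Schrödinger maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yin's theorem that, for every $k\ge3$ and $N\ge1$, there is a $k$-equivariant Schrödinger map which decomposes into $N$ concentric bubbles as $t\to-\infty$. We estimate the time derivative of the solution rather than a remainder. Its linearized energy obeys an exact cubic identity. The cubic term is small on time average, because the operator governing radiation near one bubble has no eigenvalues. No Morawetz estimate and no correction of the profile is needed.

## 1. Introduction

We consider
$$u_t=u\times\Delta u,\qquad u(t):\mathbb R^2\to\mathbb S^2. \tag{1.1}$$
Let $Rw=e_3\times w$, and let $(r,\vartheta)$ be polar coordinates. A map is *$k$-equivariant* if $u=e^{k\vartheta R}v(s)$, where $s=\log r$. We call $v$ its profile and set
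$$\|u\|_{\dot{\mathcal H}^1}^2=2\pi\int_{\mathbb R}\big(|v_s|^2+k^2|v|^2\big)\,ds .$$
The harmonic map $Q$ has profile $(\operatorname{sech}ks,\,0,\,-\tanh ks)$. With $\iota_j=(-1)^{j-1}$, put
$$\mathcal Q_{\lambda,\theta}=e_3+\sum_{j=1}^N\iota_j\big(e^{\theta_jR}Q(\cdot/\lambda_j)-e_3\big),\qquad P=(-1)^Ne_3 .$$
Define
$$\kappa=\frac{4k^2}{\pi}\sin\frac\pi k,\qquad \beta_j=\frac12\Big(\Big(\frac k{k-2}\Big)^{N-j}-1\Big),\qquad q_N=1,\qquad q_j=\Big(\frac{\beta_j}{\kappa}q_{j+1}^k\Big)^{\frac1{k-2}}.$$
Let $\lambda_j^*(t)=q_j|t|^{-\beta_j}$. Let $\theta_j^*=0$ for odd $j$ and $\theta_j^*=-\pi/2$ for even $j$.

**Theorem.** *Let $k\ge3$, $N\ge1$ and $0<\varepsilon<\gamma:=\min\{\frac12,\frac2{k-2}\}$. There are $T_0<0$, $C>0$ and a $k$-equivariant solution of (1.1), with $u-P\in C((-\infty,T_0];H^3(\mathbb R^2))$, such that*
$$\|u(t)-\mathcal Q_{\lambda^*(t),\theta^*}\|_{\dot{\mathcal H}^1}\le C|t|^{-\varepsilon},\qquad \|u_t(t)\|_{\dot{\mathcal H}^1}\le C|t|^{-1}. \tag{1.2}$$

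### Previous results

Yin [Y, Theorem 1.1] proved that there is a solution in $C((-\infty,T_0];\dot H^1\cap\dot H^3)$ for which the first norm in (1.2) tends to zero. That proof, the only one I know, gives every rate $\varepsilon<\min\{\frac12,\frac1{k-2}\}$.

Earlier, Jendrej constructed two-bubble solutions of critical Schrödinger and wave equations [J1, J2]. Wave map towers of any height were constructed by Krieger–Palacios [KP] in finite time and by Hwang–Kim [HK] in infinite time. Hwang and Kim observed that one higher Sobolev bound controls all the inner bubbles, and they propagated it with a multi-bubble Morawetz functional.

Yin follows this scheme. For (1.1) it also requires Darboux coordinates, a modified third-order energy for the quasilinear remainder equation, and an elliptic correction with $2N$ auxiliary parameters.

### What is new

The main contribution is the proof, which uses none of these devices and no lemma from these papers. The bound on $u_t$, and the better rate when $k\ge5$, are by-products. There are three ingredients.

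1. If $\|u_t\|_{\dot{\mathcal H}^1}\le K/|t|$, one first-order ODE in $s$ gives both the shape of the solution and the interaction of the bubbles (Sections 3 and 4).
2. The Hessian $\mathcal E$ of the energy at $u$, evaluated on $u_t$, satisfies the exact identity (2.6), which loses no derivatives.
3. That identity gives $\mathcal E'=O(K^3|t|^{-3})$. Any gain of a factor $o(1)$ on time average therefore closes the estimate. A soft spectral argument provides this gain (Lemma 5).

Several ideas are borrowed:

- the backward construction [Me, Ma] and topological shooting [CMM];
- Bogomol'nyi's factorization [B] and parallel frames [CSU, GKT];
- the conjugate linearized operator [GKT, RSt];
- corrected modulation parameters [JL, Y].

Lemma 5 is in the spirit of the RAGE theorem [RS, vol. III] and of the adiabatic theorem without a gap [AE].

### Results used without proof

Besides textbook analysis, we use only the classical local theory [SSB, DW, Mc, LG].

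**(LT)** If $u_0$ is $\mathbb S^2$-valued and $\|u_0-P\|_{H^3}\le\Lambda$, then (1.1) has a solution on an interval around the initial time. The length of the interval and the $H^3$ bound depend only on $\Lambda$. Solutions are unique in $L^\infty_t(P+H^3)$. Regularity $H^m$, $m\ge3$, persists while the $H^3$ norm stays bounded. On compact subintervals of the life span, the solution depends continuously on the data, from $H^m$ to $C_tH^{m-1}$.

A *smooth solution* will mean a $k$-equivariant solution with $u-P\in C^\infty_tH^m$ for all $m$. It conserves $\|u-P\|_{L^2}$ and the energy $E=\frac1{2\pi}\int|\nabla u|^2dx$. The derivatives of its profile are $O(r)$ as $r\to0$. Together with the decay at infinity, this justifies the integrations by parts below.

For $N=1$ take $u=Q$. From now on $N\ge2$. Norms of functions of $s$ are taken with respect to $ds$.

## 2. Identities

For the profile of a smooth solution, (1.1) reads
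$$r^2v_t=v\times(v_{ss}+k^2R^2v)=v\times(v_{ss}+k^2v_3e_3).$$
Let $f$ be a unit tangent field along $v$ which is parallel in $s$, that is, $f_s=-(f\cdot v_s)v$. We call $F=f+i\,v\times f$ a *frame*. Two frames differ by a unimodular factor depending only on $t$. A tangent vector $w$ has complex coordinate $w\cdot F$, and $v\times{}$ acts as multiplication by $i$. Set
$$\psi=v_t\cdot F,\qquad \xi=v_s\cdot F,\qquad n=e_3\cdot F,\qquad X=\|\psi\|_{H^1},$$
and write $\langle z,w\rangle=\operatorname{Re}(\bar zw)$. Then $|n|^2=1-v_3^2$ and $E=\int(|\xi|^2+k^2|n|^2)\,ds$.

We have $F_s=-\xi v$ and $F_t=-\psi v-iaF$ for a real function $a$. With $D_t=\partial_t+ia$, these relations and $F_{st}=F_{ts}$ give
$$\begin{gathered}
n_s=-v_3\xi,\qquad D_tn=-v_3\psi,\qquad D_t\xi=\psi_s,\qquad a_s=-\langle i\xi,\psi\rangle,\\
\partial_sv_3=\langle n,\xi\rangle,\qquad \partial_tv_3=\langle n,\psi\rangle .
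\end{gathered}\tag{2.1}$$
The equation becomes
$$r^2\psi=i\tau,\qquad \tau:=\xi_s+k^2v_3n. \tag{2.2}$$
By (2.1), the Bogomol'nyi quantities $p_j=\xi+k\iota_jn$ satisfy
$$(\partial_s+k\iota_jv_3)p_j=\tau,\qquad |p_j|^2=|\xi|^2+k^2|n|^2+2k\iota_j\partial_sv_3. \tag{2.3}$$

Apply $D_t$ to (2.2) and use $D_t\partial_s=\partial_sD_t+i\langle i\xi,\psi\rangle$. This gives
$$r^2D_t\psi=-i\mathcal L\psi,\qquad \mathcal L\psi:=-\psi_{ss}+k^2v_3^2\psi-\langle i\xi,\psi\rangle i\xi-k^2\langle n,\psi\rangle n. \tag{2.4}$$
The quadratic form of the real-linear symmetric operator $\mathcal L$ is
$$\mathcal E=\int\Big(|\psi_s|^2+k^2v_3^2|\psi|^2-\langle i\xi,\psi\rangle^2-k^2\langle n,\psi\rangle^2\Big)ds. \tag{2.5}$$

Differentiate (2.5) in time. The terms containing $D_t\psi$ sum to $2\int\langle\mathcal L\psi,D_t\psi\rangle$, which vanishes by (2.4). By (2.1), the first and third terms of (2.5) each leave $2\langle i\xi,\psi\rangle\langle\psi_s,i\psi\rangle$. The second and fourth each leave $2k^2v_3\langle n,\psi\rangle|\psi|^2$. Hence
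$$\boxed{\ \mathcal E'=4\int\Big(\langle i\xi,\psi\rangle\langle\psi_s,i\psi\rangle+k^2v_3\langle n,\psi\rangle|\psi|^2\Big)ds.\ } \tag{2.6}$$

## 3. The shape of the solution

### Notation for towers

Put $\varphi(y)=\operatorname{sech}ky$ and $\omega(y)=e^{2y}\varphi(y)$. Since $k\ge3$, $\omega$ decays exponentially at both ends, and
$$\int\varphi\omega\,dy=\frac{2\pi}{k^2\sin(\pi/k)}=\frac8\kappa .$$

Given $s_1<\dots<s_N$ and angles $\theta_j$, write
$$\lambda_j=e^{s_j},\qquad \mu_j=\lambda_j/\lambda_{j+1},\qquad \varphi_j=\varphi(\cdot-s_j),\qquad \omega_j=\omega(\cdot-s_j).$$
We use the conventions $s_0=-\infty$, $s_{N+1}=+\infty$, $\mu_0=\mu_N=0$ and $\varphi_0=\varphi_{N+1}=0$. Let
$$\sigma_j=\tfrac12(s_j+s_{j+1}),\qquad I_j=(\sigma_{j-1},\sigma_j),\qquad J_j=(s_{j-1},s_{j+1}).$$

The profile of $\mathcal Q_{\lambda,\theta}$ is $V=e_3+\sum_j(B_j-\iota_je_3)$, where
$$B_j=\iota_j\big(\varphi_j\cos\theta_j,\ \varphi_j\sin\theta_j,\ -\tanh k(s-s_j)\big).$$
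The bubble $B_j$ solves $\partial_sB_j+k\iota_j(e_3-B_{j,3}B_j)=0$, which is the equation $p_j=0$. Moreover,
$$V-B_j=\sum_{l<j}\big(B_l-B_l(+\infty)\big)+\sum_{l>j}\big(B_l-B_l(-\infty)\big).$$
On $I_j$ we therefore have, with the same bounds for all derivatives,
$$V-B_j=O(\Sigma_j),\qquad (V-B_j)_3=O(\Sigma_j^2),\qquad \text{where }\ \Sigma_j:=\sum_{l\ne j}\varphi_l\lesssim\varphi_j. \tag{3.1}$$
Integrating the second identity in (2.3) gives, for any smooth solution,
$$E=\sum_j\int_{I_j}|p_j|^2ds+2k\sum_j\iota_j\big(v_3(\sigma_{j-1})-v_3(\sigma_j)\big). \tag{3.2}$$

Let $s_j^*=\log\lambda_j^*$ and $\eta=|t|^{-\gamma}$. The constants of the theorem satisfy $(s_j^*)'=\beta_j/|t|$ and, for $j<N$,
$$\kappa\frac{(\lambda_j^*)^{k-2}}{(\lambda^*_{j+1})^k}=\frac{\beta_j}{|t|},\qquad \iota_j(\theta_j^*-\theta_{j+1}^*)=\frac\pi2,\qquad (k-2)\beta_j\ge1. \tag{3.3}$$
If $|s_j-s_j^*(t)|\le1$ for all $j$, it follows that
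$$\begin{gathered}
\lambda_j\lesssim1,\qquad \lambda_j^{-2}\mu_j^k+\mu_j^{k-2}\lesssim|t|^{-1},\qquad \mu_j^2\lesssim\eta,\\
\|\varphi_j+\omega_j\|_{L^1\cap L^\infty(\mathbb R\setminus I_j)}\lesssim\max_l\mu_l^{(k-2)/2}\lesssim\eta .
\end{gathered}\tag{3.4}$$

### Admissible solutions

Let $K\ge1$ be a constant, to be fixed in Section 6.

**Definition.** A smooth solution is *admissible* at time $t$ if:

- $E\le4kN+|t|^{-1}$ and $X(t)\le K/|t|$;
- there are $s_1,\dots,s_N$ with $|s_j-s_j^*(t)|\le1$ such that $\iota_jv_3\ge0$ on $(s_{j-1},s_j)$ for $1\le j\le N+1$.

Then $v_3(s_j)=0$, and we define $\theta_j$ by $v(s_j)=B_j(s_j)$.

**Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $k$ and $N$, not on $K$.** We always take $t\le T_0$, with $|T_0|$ large depending on $K$ and $\varepsilon$. In particular $X\le\eta$ and $K\eta\le1$. The symbol $o(1)$ refers to $t\to-\infty$ with $K$ fixed, uniformly over admissible solutions.

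The integrating factor for (2.3) is
$$h_j(s)=\exp\Big(k\iota_j\int_{s_j}^sv_3\Big),\qquad\text{so that}\qquad i(h_jp_j)_s=h_jr^2\psi. \tag{3.5}$$
If $v$ is replaced by $B_j$, then $h_j$ becomes $\varphi_j$.

**Lemma 1.** *At an admissible time:*

(a) $\|v-B_j\|_{H^1(I_j)}+\|v-B_j\|_{C^1(|s-s_j|\le1)}+\|v-V\|_{H^1}\lesssim\eta$.

(b) $h_j\simeq\varphi_j$ *on* $J_j$, *and* $h_j=(1+O(\eta))\varphi_j$ *on* $I_j$.

(c) $\|\nabla u\|_{L^\infty}\lesssim\lambda_1^{-1}$.

*Proof.* We have $\int(1-|v_3|)\le\int|n|^2\lesssim1$. With the sign condition, this gives $h_j\simeq e^{-k|s-s_j|}\simeq\varphi_j$ on $J_j$. Next, $\partial_s(|\xi|^2-k^2|n|^2)=2\langle\xi,\tau\rangle$. Integrating from $-\infty$,
$$|\xi|^2\le k^2+2r^2\|\xi\|_2\|\psi\|_2\lesssim1+r^2. \tag{3.6}$$

For $s\in J_j$, integrate (3.5) from the endpoint of $J_j$ lying on the same side of $s_j$ as $s$. By (3.6), $p_j=O(1)$ at a finite endpoint, and $h_jp_j\to0$ at an infinite one. Since $k>2$,
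$$|p_j(s)|\lesssim\varphi_{j-1}+\varphi_{j+1}+X\int e^{-k|s-s'|}e^{2s'}ds'\lesssim\varphi_{j-1}+\varphi_{j+1}+\eta r^2\quad\text{on }J_j. \tag{3.7}$$

The same argument for $p_0=\xi-kn$, with integrating factor $1/h_1$ and starting from $s_1$, gives $|p_0|\lesssim\varphi_1+\eta r^2$ for $s\le s_1$. Hence $|\xi|+|n|\lesssim|p_0|+|p_1|\lesssim r/\lambda_1$ there. For $s\ge s_1$ the same bound follows from (3.6). This proves (c).

For $1\le j<N$, (3.7) gives $2k|n(\sigma_j)|=|p_j-p_{j+1}|(\sigma_j)\lesssim\eta$. Thus $v_3(\sigma_j)=-\iota_j+O(\eta^2)$, and (3.2) yields
$$\sum_j\|p_j\|^2_{L^2(I_j)}=E-4kN+O(\eta^2)\lesssim\eta^2.$$

Let $d=v-B_j$, and let $\mathbf p$ be the tangent vector with coordinate $p_j$. Then
$$d(s_j)=0,\qquad d_s=\mathbf p+k\iota_j(v_3v-B_{j,3}B_j).$$
Since $d\cdot v=-d\cdot B_j=|d|^2/2$,
$$\partial_s|d|^2=2d\cdot\mathbf p+|d|^2\,\partial_s\log(h_j\varphi_j).$$
Consequently
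$$|d(s)|\lesssim\Big|\int_{s_j}^se^{-k|s-s'|}|p_j(s')|\,ds'\Big|\quad\text{on }I_j .$$
Also $|d_s|\lesssim|d|+|p_j|$. Young's inequality, (3.7) and (3.1) now give (a).

Finally, $d\cdot B_j=-|d|^2/2$ gives $|B_{j,3}d_3|\le|d|^2/2+\varphi_j|d|$. As $|B_{j,3}|+\varphi_j\ge1$, we get $|d_3|\le|d|^2/2+2\varphi_j|d|$. So $\|d_3\|_{L^1(I_j)}\lesssim\eta$, which completes (b). ∎

By (a), the $s_j$ are the only zeros of $v_3$, and they are simple. The sign pattern of $v_3$ therefore persists under small changes of the time and of the data. The parameters $s_j,\theta_j$ are smooth in $t$ and continuous in the data. Differentiating $v(t,s_j)=\iota_j(\cos\theta_j,\sin\theta_j,0)$ gives
$$|s_j'|+|\theta_j'|\lesssim X. \tag{3.8}$$

### Frames

The constant vector $\nu_j=(-\sin\theta_j,\cos\theta_j,0)$ is tangent along $B_j$. Put $F_j^0=\nu_j+iB_j\times\nu_j$. Direct computation gives
$$\partial_sB_j\cdot F_j^0=-ik\varphi_j,\qquad e_3\cdot F_j^0=i\iota_j\varphi_j,\qquad \partial_tB_j\cdot F_j^0=(\iota_j\theta_j'+iks_j')\varphi_j. \tag{3.9}$$

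Let $F_j$ be the frame along $v$ with $f(s_j)=\nu_j$, and let $\psi_j=v_t\cdot F_j$. The function $\partial_s(F_j\cdot\nu_j)=-\xi\,(v-B_j)\cdot\nu_j$ is $O(\eta)$ in $L^1(I_j)$. So on $I_j$ we have $F_j\cdot\nu_j=1+O(\eta)$, and also $v\cdot\nu_j=O(\eta)$. This means that $f=\nu_j+O(\eta)$. Hence, in the frame $F_j$,
$$\|F_j-F_j^0\|_{L^\infty(I_j)}+\|\xi+ik\varphi_j\|_{L^2(I_j)}+\|n-i\iota_j\varphi_j\|_{L^2(I_j)}\lesssim\eta. \tag{3.10}$$

For $j<N$, write $F_j=c_jF_{j+1}$, with $c_j$ independent of $s$. Evaluating at $\sigma_j$ gives
$$c_j=F_j^0(\sigma_j)\cdot\nu_{j+1}+O(\eta)=e^{i\iota_j(\theta_j-\theta_{j+1})}+O(\eta). \tag{3.11}$$

At $s_j$, both $\nu_j'$ and $f_s$ are parallel to $v$. Thus $a(t,s_j)=0$ in the frame $F_j$, and (2.1) gives
$$\|a\|_\infty\lesssim X. \tag{3.12}$$

## 4. The motion of the bubbles

**Lemma 2.** *At an admissible time,*
$$M_j:=\int\psi_j\omega_j\,ds=8k\lambda_j^{-2}\mu_j^k\,e^{i\iota_j(\theta_j-\theta_{j+1})}+O(K\eta/|t|),$$
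*where the main term is zero for $j=N$. In particular $|M_j|\lesssim|t|^{-1}$.*

*Proof.* Since $\omega_j=\lambda_j^{-2}r^2\varphi_j$, Lemma 1(b), (3.4) and (3.5) give
$$M_j=\lambda_j^{-2}\int_{J_j}h_jr^2\psi_j\,ds+O(\eta X)=i\lambda_j^{-2}\big[h_jp_j\big]_{s_{j-1}}^{s_{j+1}}+O(\eta X).$$
Infinite endpoints contribute nothing. For $j>1$, the lower endpoint contributes at most a constant times
$$\lambda_j^{-2}\mu_{j-1}^k=\mu_{j-1}^2\cdot\lambda_{j-1}^{-2}\mu_{j-1}^k\lesssim\eta/|t|.$$

Let $j<N$. The product $h_jh_{j+1}$ is constant, so
$$h_j(s_{j+1})=h_j(\sigma_j)h_{j+1}(\sigma_j)=4\mu_j^k(1+O(\eta)).$$
By Lemma 1(a) and (3.9), $p_j(s_{j+1})=-2ik+O(\eta)$ in the frame $F_{j+1}$. Passing to $F_j$ multiplies this by $c_j$, and (3.11) concludes the proof. ∎

We now correct the parameters by $O(\eta)$, so that their velocities are given by $M_j$. Define real numbers $x_j,\alpha_j$ by
$$\iota_j\alpha_j+ikx_j=\iota_j(\theta_j-\theta_j^*)+ik(s_j-s_j^*)+\frac\kappa8\int(v-V)\cdot F_j^0\,\omega_j\,ds, \tag{4.1}$$
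and set $x_{N+1}=\alpha_{N+1}=0$. The integral is $O(\eta)$ by Lemma 1.

**Lemma 3.** *At admissible times,*
$$\begin{aligned}
|t|\,x_j'&=\beta_j\big((k-2)x_j-kx_{j+1}\big)+O(K\eta+|x|^2+|\alpha|^2),\\
|t|\,\alpha_j'&=-k\beta_j(\alpha_j-\alpha_{j+1})+O(K\eta+|x|^2+|\alpha|^2).
\end{aligned}$$

*Proof.* Differentiate the integral in (4.1). There are three kinds of terms.

- The term with $v_t$ is $M_j+O(\eta X)$, by (3.10) and (3.4).
- The term with $\partial_tB_j$ is $-\frac8\kappa(\iota_j\theta_j'+iks_j')$, by (3.9).
- The terms with $\partial_tB_l$, $l\ne j$, and with $\partial_t(F_j^0\omega_j)$ are $O(\eta X)$. This follows from (3.8), $\int\varphi_l\omega_j\lesssim\eta$ and $\|v-V\|_\infty\lesssim\eta$.

So the derivative of (4.1) is $\frac\kappa8M_j-ik\beta_j/|t|+O(\eta X)$. By Lemma 2 and (3.3),
$$|t|(\iota_j\alpha_j+ikx_j)'=ik\beta_j\Big(e^{(k-2)x_j-kx_{j+1}+i\iota_j(\alpha_j-\alpha_{j+1})}-1\Big)+O(K\eta).$$
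This includes $j=N$, where $\beta_N=0$. Expand the exponential and take real and imaginary parts. ∎

## 5. Control of the time derivative

Let $A=\partial_y+k\tanh ky$, acting in $L^2(\mathbb R,dy)$. Then
$$\ker A=\mathbb C\varphi,\qquad A^*A=-\partial_y^2+k^2(1-2\varphi^2).$$
Insert (3.10) and $v_3^2=1-|n|^2$ into (2.4). At an admissible time we obtain
$$\mathcal L=-\partial_s^2+k^2\Big(1-2\sum_j\varphi_j^2\Big)+\mathcal R,\qquad\|\mathcal R\|_{L^1}\lesssim\eta, \tag{5.1}$$
where $\mathcal R(s)$ is a real $2\times2$ matrix acting on $\mathbb C=\mathbb R^2$.

**Lemma 4.** *At an admissible time, $X^2\lesssim\mathcal E+t^{-2}$.*

*Proof.* Any $g\in H^1$ can be written as
$$g=g(0)\varphi+g_1,\qquad g_1(y)=\int_0^y\frac{\varphi(y)}{\varphi(y')}Ag(y')\,dy' .$$
The kernel is at most $2e^{-k|y-y'|}$, so $\|g_1\|_{H^1}\lesssim\|Ag\|_2$. Pairing with $\omega$ bounds $g(0)$. Therefore
$$\|g\|_{H^1}^2\lesssim\|Ag\|_2^2+\Big|\int g\omega\Big|^2. \tag{5.2}$$

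The gaps $s_{j+1}-s_j$ tend to infinity. Choose real cutoffs $\chi_j$ with $\sum\chi_j^2=1$ and $\|\chi_j'\|_\infty=o(1)$, such that $\chi_j=1$ within a third of the smallest gap from $s_j$. Put $g_j=(\chi_j\psi_j)(s_j+\cdot)$. Expanding the squares and using (5.1),
$$\sum_j\|g_j\|_{H^1}^2\ge X^2,\qquad \sum_j\|Ag_j\|_2^2=\mathcal E+o(1)X^2,\qquad \int g_j\omega=M_j+o(1)X .$$
Apply (5.2) and Lemma 2, and absorb the terms $o(1)X^2$. ∎

The next lemma replaces the Morawetz estimate.

**Lemma 5.** *For every $K$, if $|T_0|$ is large enough, the following holds. If $t\le T_0$ and a solution is admissible on $[t',t]\subset[2t,t]$, then*
$$\int_{t'}^t|\mathcal E'|\le t^{-2}.$$

*Proof.* **Step 1: reduction to one bubble.** For $g\in H^1(\mathbb R)$, let
$$\mathcal T(g)=4k\int\varphi\,\Big(\operatorname{Re}g\ \operatorname{Im}(\bar gg_y)-k\tanh(ky)\,|g|^2\operatorname{Im}g\Big)dy .$$
Since $\varphi$ decays and $H^1$ embeds compactly in $C_{\rm loc}$, the functional $\mathcal T$ is weakly continuous on bounded subsets of $H^1$. It vanishes on $\mathbb C\varphi$, because there the first term of the integrand is zero and the second is odd.

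Set $\Psi_j(t,y)=|t|\psi_j(t,s_j(t)+y)$, so that $\|\Psi_j\|_{H^1}\le K$. By (2.6), Lemma 1 and (3.10),
$$|t|^3\mathcal E'=\sum_j\mathcal T(\Psi_j)+O(K^3\eta).$$

Take any sequence of solutions admissible on intervals $[t_m',t_m]\subset[2t_m,t_m]$, with $t_m\to-\infty$. For a quantity $G$ associated with the $m$-th solution, write
$$\operatorname{Av}_mG=|t_m|^{-1}\int_{t_m'}^{t_m}G\,dt.$$
Fix $j$ and put $\Psi=\Psi_j$. It suffices to show that $\operatorname{Av}_m|\mathcal T(\Psi)|\to0$ along a subsequence.

**Step 2: the limiting equation.** By (2.4),
$$\lambda_j^2\partial_t\Psi=-ie^{-2y}\,|t|(\mathcal L\psi_j)(s_j+y)+\lambda_j^2\big(-ia\Psi+s_j'\Psi_y+\Psi/t\big).$$
By (5.1), (3.8) and (3.12), the right side is $-ie^{-2y}A^*A\Psi+o(1)$ in $L^1_{\rm loc}$.

Let $S=Ae^{-2y}A^*$. Let $(\cdot,\cdot)$ be the Hermitian product of $L^2(dy)$, linear in the first slot, and put $b_g(t)=(A\Psi(t),g)$. For fixed $g\in C_c^\infty(\mathbb R)$, the function $b_g$ is bounded and
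$$\lambda_j^2b_g'=-ib_{Sg}+o(1). \tag{5.3}$$

**Step 3: $S$ has no eigenvalues.** We compute
$$S=e^{-2y}\big(-\partial_y^2+2\partial_y+k^2-2k\tanh ky\big).$$
The unitary map $g\mapsto r^{-1/2}g(\log r)$ onto $L^2((0,\infty),dr)$ turns $S$ into
$$-\partial_r^2+U,\qquad U(r)=\frac{k^2+\frac34-2k\tanh(k\log r)}{r^2}\ \ge\ \frac3{4r^2}.$$
By Weyl's criterion, a continuous potential with this lower bound gives an essentially self-adjoint operator on $C_c^\infty(0,\infty)$ [RS, Theorems X.7, X.8, X.10]. We write $S$ also for the closure.

Its quadratic form dominates that of $U>0$, so it has no eigenvalue $\le0$. Since $U$ is integrable at infinity, a nonzero solution with eigenvalue $\rho^2>0$ is asymptotic to a nontrivial combination of $e^{\pm i\rho r}$. Such a solution is not in $L^2$.

**Step 4: averaging.** Define nonnegative operators on $L^2(dy)$ by
$$\Gamma_mg=\operatorname{Av}_m\big[(g,A\Psi)A\Psi\big].$$
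Their traces are $\operatorname{Av}_m\|A\Psi\|_2^2\lesssim K^2$. A subsequence converges in the weak operator topology to some $\Gamma\ge0$. By Fatou's lemma $\Gamma$ has finite trace, so it is compact.

Let $g,\tilde g\in C_c^\infty$. Since $(\lambda_j^2)'=o(1)$, (5.3) gives
$$\frac d{dt}\big(\lambda_j^2\,\overline{b_g}\,b_{\tilde g}\big)=i\,\overline{b_{Sg}}\,b_{\tilde g}-i\,\overline{b_g}\,b_{S\tilde g}+o(1).$$
The left side is the derivative of a bounded function, so its average tends to zero. Therefore
$$(\Gamma Sg,\tilde g)=(\Gamma g,S\tilde g).$$
By essential self-adjointness this extends to all $g,\tilde g$ in the domain of $S$. Hence $\Gamma$ commutes with $(S+1)^{-1}$.

If $\Gamma\ne0$, it has a nontrivial finite-dimensional eigenspace. This space is invariant under $(S+1)^{-1}$, so it contains an eigenvector of $S$, contrary to Step 3. Thus $\Gamma=0$, that is,
$$\operatorname{Av}_m|b_g|^2\to0\qquad\text{for every }g\in L^2. \tag{5.4}$$

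**Step 5: conclusion.** Let $(g_l)$ be an orthonormal basis of $L^2$, and let $\delta>0$. There is an integer $L$ such that
$$|\mathcal T(g)|\le\delta+L\sum_{l\le L}|(Ag,g_l)|^2\qquad\text{whenever }\|g\|_{H^1}\le K.$$
Otherwise a weak limit of counterexamples, as $L\to\infty$, would satisfy $Ag=0$ and $|\mathcal T(g)|\ge\delta$, contrary to Step 1.

Now (5.4) gives $\limsup\operatorname{Av}_m|\mathcal T(\Psi)|\le\delta$, and $\delta$ is arbitrary. ∎

## 6. Solutions on long intervals

**Lemma 6.** *Let $T\le T_0$. Let $V$ be the tower with angles $\theta_j^*$ and centres $s_j^0$, where $|s_j^0-s_j^*(T)|\le\frac12$. The solution with profile $v(T)=V/|V|$ is smooth, and*
$$X(T)\le C_0/|T|,\qquad E\le4kN+|T|^{-1},\qquad\|u-P\|_{L^2}\lesssim1,$$
*with $C_0=C_0(k,N)$. If $K\ge C_0$, it is admissible at time $T$, with $s_j(T)=s_j^0+O(\eta)$ and $\theta_j(T)=\theta_j^*+O(\eta)$.*

*Proof.* In this proof the tower notation refers to the centres $s_j^0$. By (3.1), on $I_j$ we have
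$$|V|^2=1+O(\varphi_j\Sigma_j),\qquad v=B_j+O(\Sigma_j),$$
and these expansions may be differentiated. In particular $|V|$ is close to $1$. The initial map is smooth on $\mathbb R^2$. It equals $P+O(r^{-k})$ at infinity, uniformly in $T$, and its derivatives decay at least as fast.

Next, $|p_j|\lesssim\Sigma_j$ on $I_j$. So (3.2) and (3.4) give
$$E\le4kN+O\big(\max_l\mu_l^k\big)\le4kN+O\big(|T|^{-k/(k-2)}\big).$$

Since $(\partial_s^2+k^2R^2)B_l=-2k^2\varphi_l^2B_l$, at time $T$ we have
$$r^2v_t=-2k^2|V|^{-2}\sum_l\varphi_l^2\,V\times B_l+(|V|^{-2})_s\,V\times V_s .$$
This expression and its derivative are $O(\varphi_j\Sigma_j)$ on $I_j$. Use $\varphi_{l'}\le2(r/\lambda_{l+1})^k$ for $l'>l$ to get
$$|v_t|+|v_{ts}|\lesssim r^{-2}\sum_{l<l'}\varphi_l\varphi_{l'}\lesssim\sum_{l<N}\lambda_l^{-2}\mu_l^k\,e^{(k-2)(s-s_l^0)}\varphi_l .$$
The right side is $O(1/|T|)$ in $L^2$, by (3.4).

The last assertion follows from $v=B_j+O(\eta)$ in $C^1(I_j)$. ∎

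### Choice of $K$

Suppose such a solution is admissible on $[T,t]$. We have $\mathcal E(T)\le k^2X(T)^2$. Summing Lemma 5 over dyadic intervals gives
$$\mathcal E(t)\le k^2C_0^2T^{-2}+\tfrac43t^{-2}.$$
By Lemma 4, $X(t)\le C_1/|t|$, where $C_1\ge\max(C_0,1)$ does not depend on $K$. **Fix $K=2C_1$, and then $T_0$.** Thus
$$X(t)\le\frac K{2|t|}. \tag{6.1}$$

We also need an $H^3$ bound. Equation (1.1) gives
$$\Delta u=-u\times u_t-|\nabla u|^2u. \tag{6.2}$$
We have $\|v_t\|_{H^1}+\|v\times v_t\|_{H^1}\lesssim X$. By Lemma 1(c),
$$\|\nabla^3u\|_2\lesssim X+\lambda_1^{-1}\|\nabla^2u\|_2+\lambda_1^{-2}.$$
Since $\|\nabla^2u\|_2\lesssim\|\nabla^3u\|_2^{1/2}$ by interpolation, we obtain
$$\|u(t)-P\|_{H^3}\lesssim\lambda_1^*(t)^{-2}. \tag{6.3}$$

### Shooting

Fix $T<T_0$. Set
$$\delta_j(t)=10^{-j}|t|^{-\varepsilon},\qquad\hat x_j=x_j/\delta_j,\qquad\hat\alpha_j=\alpha_j/\delta_j.$$
Let $\mathcal B$ be the box defined by $|\hat x_j|,|\hat\alpha_j|\le1$ for all $j$. Since $\varepsilon<\gamma$, Lemma 3 gives, in $\mathcal B$,
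$$\begin{aligned}
|t|\hat x_j'&=\big((k-2)\beta_j-\varepsilon\big)\hat x_j-\tfrac{k\beta_j}{10}\hat x_{j+1}+o(1),\\
|t|\hat\alpha_j'&=-(k\beta_j+\varepsilon)\hat\alpha_j+\tfrac{k\beta_j}{10}\hat\alpha_{j+1}+o(1).
\end{aligned}$$
On the faces $|\hat\alpha_j|=1$ and $|\hat x_N|=1$, the corresponding velocity points strictly inward. On the faces $|\hat x_j|=1$ with $j<N$ it points strictly outward, because
$$(k-2)\beta_j-\tfrac{k\beta_j}{10}-\varepsilon\ \ge\ \tfrac7{10}(k-2)\beta_j-\tfrac12\ \ge\ \tfrac15 .$$

For $\zeta\in[-2,2]^{N-1}$, put $\zeta_N=0$. Take the solution of Lemma 6 with $s_j^0=s_j^*(T)+\zeta_j\delta_j(T)$. At time $T$,
$$\hat x_j=\zeta_j+o(1),\qquad\hat\alpha_j=o(1).$$
Let $t_\zeta$ be the supremum of the times $t\in[T,T_0]$ such that, on $[T,t]$, the solution exists, is admissible and lies in $\mathcal B$. Set $t_\zeta=T$ if it starts outside $\mathcal B$.

By (6.3) and (LT), the solution extends beyond $t_\zeta$. Admissibility is a closed condition, so it holds on $[T,t_\zeta]$. On that interval (6.1) holds, $|s_j-s_j^*|\le\frac12$, and the zeros of $v_3$ are simple. The energy condition holds at all later times by conservation. Hence this solution, and those with nearby $\zeta$, are admissible on a slightly longer interval.

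The inward faces cannot be reached, and reaching an outward face forces an immediate exit. It follows that $t_\zeta$ is continuous in $\zeta$, and that
$$\max_{j<N}|\hat x_j(t_\zeta)|\ge1\quad\text{whenever }t_\zeta<T_0. \tag{6.4}$$

Consider the continuous map $\zeta\mapsto(\hat x_j(t_\zeta))_{j<N}$. On the face $\zeta_j=\pm2$ we have $t_\zeta=T$, so its $j$-th component has sign $\pm$ there. By the Poincaré–Miranda form of Brouwer's theorem, the map has a zero. For that $\zeta$, (6.4) forces $t_\zeta=T_0$.

In $\mathcal B$ we have $|s_j-s_j^*|+|\theta_j-\theta_j^*|\lesssim|t|^{-\varepsilon}$. With Lemma 1(a), we have proved the following.

**Proposition 7.** *For every $T<T_0$ there is a smooth solution on $[T,T_0]$ satisfying (1.2) and (6.3), with constants independent of $T$.*

## 7. Proof of the theorem

Apply Proposition 7 along a sequence $T\to-\infty$. On compact time intervals the solutions are bounded in $P+H^3$, and their time derivatives are bounded in $H^1$. By Rellich's and Ascoli's theorems, a subsequence converges in $C_tH^2_{\rm loc}$ on compact time intervals, and weakly in $P+H^3$ at each time.

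The limit $u$ is a $k$-equivariant, $\mathbb S^2$-valued solution on $(-\infty,T_0]$. By lower semicontinuity it satisfies (1.2) and (6.3). Since $u_t\in L^\infty_{\rm loc}H^1$, the map $u-P$ is continuous in $H^\sigma$ for $\sigma<3$ and weakly continuous in $H^3$.

It remains to prove strong continuity in $H^3$. Using $|Rv_t|^2=|\psi|^2-\langle n,\psi\rangle^2$, we can write (2.5) as
$$2\pi\mathcal E=\int_{\mathbb R^2}|\nabla u_t|^2dx-\int_{\mathbb R^2}|\nabla u|^2|u_t|^2dx,\qquad u_t=u\times\Delta u. \tag{7.1}$$
This defines $\mathcal E$ for all maps in $P+H^3$. The last integral is continuous in $H^\sigma$ for $\sigma>2$.

For any smooth solution, (2.5) and (2.6) give
$$X^2\le\mathcal E+\frac1\pi\int|\nabla u|^2|u_t|^2dx,\qquad|\mathcal E'|\lesssim E^{1/2}X^3 .$$
So $|\mathcal E'|$ is bounded in terms of the $H^3$ norm.

Fix $t_0\le T_0$. Mollify $u(t_0)$ with a radial kernel and project to the sphere. This gives smooth equivariant data converging to $u(t_0)$ in $H^3$. By (LT), the corresponding solutions are bounded in $H^3$ on a fixed interval around $t_0$, and converge there to $u$ in $H^2$. Lower semicontinuity gives
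$$\mathcal E(t)\le\mathcal E(t_0)+C|t-t_0| .$$
By (7.1), $\limsup_{t\to t_0}\|\nabla u_t(t)\|_2\le\|\nabla u_t(t_0)\|_2$. Together with weak continuity, this shows that $u_t$ is continuous in $H^1$. By (6.2), so is $\Delta u$. Hence $u-P\in C((-\infty,T_0];H^3)$. ∎
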